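\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathit{rk}}
\newcommand{\FPos}{\mathcal{FP}os}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\lin}[1]{\overline{#1}}
\newcommand{\lra}{\leftrightarrow}

\title{Confluence of right-linear and partially ranked rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Jouannaud and Ogawa reduced confluence of rank non-increasing layered
systems to decreasing diagrams for their cyclic critical pairs. We show that a
rank is needed only for duplicated variables and for the rules that form or
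close critical pairs, and that layering can be dropped. In particular, every
right-linear non-$E$-overlapping system is confluent, which answers Problem~58
of the RTA list of open problems. The proof uses \emph{nets}, nested trees of
conversions in which the joining of repeated arguments can be postponed. The
rank cannot be removed from overlapping rules: we give a non-confluent
right-linear layered system whose only critical pair is trivial.
\end{abstract}

\section{Introduction}

Critical pairs decide confluence of terminating systems, and their absence
implies confluence of left-linear ones. When both termination and
left-linearity fail, a system without critical pairs may be non-confluent for
two reasons. Two lefthand sides may have instances that rewrite to each other
although they do not unify~\cite{Huet}. Or a rule may duplicate a term whose
copies are later compared by another rule~\cite{Klop}.

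Liu, Jouannaud and Ogawa~\cite{LJO} deal with the first phenomenon by means of
cyclic critical pairs. They exclude the second by asking that no rule increase
the rank of terms, which counts nested redexes. This rules out even
$h(x)\to h(h(x))$, and they suggest that a linearity assumption might take its
place. For right-linearity, the case without overlaps is already Problem~58 of
the RTA list, posed by Oyamaguchi in 1993~\cite{RTA}: is every strongly
non-overlapping right-linear system confluent? The answer was known to be
positive when no variable repeated on the left of a rule occurs on its
right~\cite{TO,OOT}. Other results replace right-linearity by strong depth
preservation~\cite{GOO}, relative termination~\cite{KH}, or
shallowness~\cite{SO}. The most recent one, by Sakai, Ogawa and
Oyamaguchi~\cite{SOO}, covers the non-$E$-overlapping weakly shallow systems.
That paper restates Problem~58 for non-$E$-overlapping systems and reports it
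as open.

We prove here one criterion, Theorem~\ref{t:main}, that contains both the theorem
of~\cite{LJO} and a positive answer to Problem~58 in its stronger form. A rule
that overlaps nothing needs a rank condition only for the variables it
duplicates. The rank may be any ordinal measure that does not grow under
rewriting or when taking subterms, and the system need not be layered. We also
show that the obvious further strengthening is false: the theorem of~\cite{LJO}
fails if rank non-increasingness is just replaced by right-linearity.

Our treatment of critical pairs adapts the sub-rewriting and cyclic unification
of~\cite{LDJ,LJO}. The new tool is the \emph{net}. Nets are related to the
reduction graphs of~\cite{SO,SOO} and the proof graphs of~\cite{KS}, and they
let a step carry conversions between its repeated arguments, as conditional
linearization does~\cite{dV,TO}. They share nothing, however, and this allows an
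induction on the number of rewrite steps they contain.

Section~\ref{s:terms} fixes notations, and Section~\ref{s:rank} introduces
ranks. Critical pairs are treated in Section~\ref{s:cp} and nets in
Section~\ref{s:nets}. Section~\ref{s:main} gives the main result, its
consequences and the counter-examples. Problem~58 does not depend on
Section~\ref{s:cp}.

\section{Terms, rewriting, and overlaps}\label{s:terms}

Terms are finite. We write $\Lambda$ for the root position, $\FPos(t)$ for the
non-variable positions of $t$, $t|_p$ for a subterm and $t[u]_p$ for a
replacement. The \emph{linearization} $\lin t$ renames the occurrences of each
variable $x$ into distinct copies $x^k$. A rewrite system $R$ is a set of rules
$l\to r$ in which $l$ is not a variable and contains all variables of $r$. A
variable is \emph{duplicated} by $l\to r$ if it occurs at least twice in $r$,
and $R$ is \emph{right-linear} if no rule duplicates a variable. A step is
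\emph{inner} if it does not take place at the root. Reducts are obtained by zero
or more steps.

A \emph{rule instance} is a rule $l\to r$ together with a substitution $\sigma$.
Its \emph{redex} is $l\sigma$. A set $A$ of rule instances defines a relation
$\to_A$ by closure under contexts, and we speak of $A$-steps and $A$-redexes.
Variables of the terms being rewritten are regarded as constants.

\begin{definition}
Let $l\to r$ and $g\to d$ be rules of $R$, renamed apart, and $p\in\FPos(l)$. We
exclude the case where $p=\Lambda$ and the two rules are the same. At $p$, the
rules
\begin{itemize}
\item form a \emph{linear overlap} if $\lin l|_p$ and $\lin g$ unify;
\item form an \emph{$\omega$-overlap} if $l|_p$ and $g$ unify over infinite
terms;
\item form an \emph{$E$-overlap} if some $l|_p\sigma$ and $g\tau$ are
convertible by inner steps;
\item \emph{meet} if some $l|_p\sigma$ and $g\tau$ have a common reduct by inner
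steps.
\end{itemize}
$R$ is \emph{strongly non-overlapping}, \emph{non-$\omega$-overlapping} or
\emph{non-$E$-overlapping} if it has no overlap of the first, second or third
kind, respectively. A rule is \emph{isolated} if it takes part in no meeting, in
either role.
\end{definition}

Following~\cite{LJO}, a term $v$ is \emph{overlap-free} if no non-variable
subterm of $\lin v$ unifies with a linearized lefthand side, renamed apart.
Overlap-free terms are closed under taking subterms and under substitution of
overlap-free terms. If $v$ is overlap-free, a derivation from $v\sigma$ never
rewrites at a position of $\FPos(v)$. It therefore ends in a term $\lin v\theta$,
each $\theta(x^k)$ being a reduct of $\sigma(x)$. $R$ is \emph{layered} if, in
every linear overlap, all proper subterms of $l|_p$ and of $g$ are overlap-free.

The next lemma is known. Its $\omega$-case is attributed in~\cite{SOO} to
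Oyamaguchi and Hirokawa. We derive that case from the theorem of Kahrs and
Smith~\cite{KS} that, in a non-$\omega$-overlapping system, convertible normal
forms are equal.

\begin{lemma}\label{l:isolated}
If $R$ is non-$E$-overlapping, strongly non-overlapping, or
non-$\omega$-overlapping, then all its rules are isolated.
\end{lemma}

\begin{proof}
A meeting is an $E$-overlap. If $R$ is strongly non-overlapping, proper subterms
of lefthand sides are overlap-free. A common inner reduct of $l|_p\sigma$ and
$g\tau$ would then be an instance of both $\lin l|_p$ and $\lin g$.

Let $R$ be non-$\omega$-overlapping, and suppose that $l|_p=f(\vec s)$ and
$g=f(\vec t\,)$ meet. Keep only the finitely many rules involved, and add
$h(\vec s)\to c_1$ and $h(\vec t\,)\to c_2$ with fresh symbols $h,c_1,c_2$. The
new lefthand sides do not unify over infinite terms, and their proper subterms
are proper subterms of old lefthand sides. So the resulting system is
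non-$\omega$-overlapping. But its normal forms $c_1$ and $c_2$ are convertible.
\end{proof}

We shall use decreasing diagrams in their conversion form.

\begin{theorem}[van Oostrom~\cite{vO}]\label{t:dd}
Let relations $\to_a$ be labelled by the elements of a well-founded order. Their
union is confluent if every local peak $v\leftarrow_a u\to_b w$ has a
\emph{decreasing} conversion
\[
v\ \lra^*_{<a}\cdot\to^{=}_b\cdot\lra^*_{<a\text{ or }<b}\cdot
\leftarrow^{=}_a\cdot\lra^*_{<b}\ w .
\]
\end{theorem}

\section{Ranks}\label{s:rank}

Consider Klop's system~\cite{Klop}
\[
\mathrm K=\{\,d(x,x)\to e,\quad f(x)\to d(x,f(x)),\quad a\to f(a)\,\}.
\]
Its rules are isolated, but $f(a)$ has the non-joinable reducts $e$ and $f(e)$.
The redex $f(a)$ duplicates an argument, $a$, from which that same redex can be
reached. A rank forbids this.

\begin{definition}
A \emph{rank function} for $R$ is a map $\rk$ from terms to ordinals such that
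$\rk(s)\ge\rk(t)$ whenever $s\to_R t$ or $t$ is a subterm of $s$. A variable $x$
of a rule $l\to r$ is \emph{guarded} if $\rk(\sigma(x))<\rk(l\sigma)$ for all
$\sigma$. A linear overlap is \emph{level} if
$\rk(\lin l\theta)=\rk(\lin g\theta)$ whenever $\lin l\theta|_p=\lin g\theta$.
\end{definition}

Overlaps at the root are always level. Every system has a rank function, the
constant one, so the real constraint lies in which variables must be guarded.

\begin{definition}
A \emph{partially ranked system} is a system $R$ with a rank function and a
partition $R=S\uplus T$ such that
\begin{enumerate}
\item[(i)] all variables of the rules of $S$ are guarded;
\item[(ii)] the rules of $T$ are isolated, and the variables they duplicate are
guarded.
\end{enumerate}
\end{definition}

The rank used in~\cite{LJO}, which we call the \emph{layer rank}, is defined as
follows, with $\max\emptyset=0$. If $t$ is not an instance of a linearized
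lefthand side, $\rk(t)$ is the maximal rank of its arguments. Otherwise it is $1$
plus the maximum of $\rk(\theta(x^k))$, over all ways of writing
$t=\lin l\theta$ and all variables $x^k$ of $\lin l$. $R$ is \emph{rank
non-increasing} if no rewrite step increases the layer rank. The following facts
are essentially in~\cite{LJO}.

\begin{lemma}\label{l:layer}
In a rank non-increasing layered system, the layer rank is a rank function, all
variables are guarded, and a linear overlap is level if its context $l[\cdot]_p$
has no variable.
\end{lemma}

\begin{proof}
Guardedness is immediate from the definition. Note that, for overlap-free $v$,
the rank of $\lin v\theta$ is the maximal rank of $\theta$ on the variables of
$\lin v$.

We show by induction on $t$ that its subterms have rank at most $\rk(t)$. The
only case to consider is $t=\lin l\theta$. Let $m=\max\rk(\theta(x^k))$, so that
$\rk(t)\geq m+1$. Subterms of the $\theta(x^k)$ have rank at most $m$. For
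$p\in\FPos(l)\setminus\{\Lambda\}$ we show $\rk(t|_p)\le m+1$, from the leaves
up. This is clear unless $t|_p$ is an instance of a linearized lefthand side. In
that case the arguments of $l|_p$ are overlap-free. All proper subterms of $t|_p$
then have rank at most $m$, and the claim follows.

Now let $\lin l\theta|_p=\lin g\theta$, with $p\ne\Lambda$ and a variable-free
context. As $l|_p$ is not overlap-free, no other rule forms a linear overlap
with $l$ at the root. Hence $\rk(\lin l\theta)=m+1$, with $m$ as above. Each
$\theta(x^k)$ is a proper subterm of $\lin g\theta$, and the arguments of $g$ are
overlap-free. So $m$ is at most the maximal rank of $\theta$ on the variables of
$\lin g$. This gives $\rk(\lin l\theta)\le\rk(\lin g\theta)$, and the converse
inequality was just shown.
\end{proof}

\paragraph{The induction.}
In Sections~\ref{s:cp} and~\ref{s:nets} we fix a partially ranked system and an
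ordinal $n$, and consider three sets of rule instances $L\subseteq B\subseteq G$:
\begin{itemize}
\item $L$ consists of the instances whose redex has rank less than $n$;
\item $G$ consists of the instances whose redex has rank at most $n$;
\item $B$ consists of $L$ and of the instances in $G$ of rules of $S$.
\end{itemize}
Every derivation from a term of rank less than $n$ is an $L$-derivation, and
every derivation from a term of rank at most $n$ is a $G$-derivation. We shall
lift confluence from $L$ to $B$, then from $B$ to $G$. Confluence is always meant
on the set of all terms.

\section{Cyclic critical pairs}\label{s:cp}

Cyclic unification~\cite{LJO} solves the equation $l|_p=g$ as far as finite terms
permit, and keeps equations such as $y=c(y)$ as constraints. To dispense with
layering, we also keep the equations that cannot be safely decomposed. We write
$=^{cc}_E$ for the congruence generated by a set $E$ of equations whose variables
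are read as constants.

\begin{definition}\label{d:simp}
Given a linear overlap, let $P_0$ be the set of equations $l|_{po}=g|_o$, where
$o$ ranges over the minimal positions at which $l|_p$ or $g$ has a variable. A
\emph{simplification} starts from $P_0$ and applies finitely many of the
following operations to the current set $P$:
\begin{enumerate}
\item[(a)] replace $P$ by a finite set of equations contained in $=^{cc}_P$;
\item[(b)] replace an equation $f(\vec s)=f(\vec t\,)$ between overlap-free terms
by $\vec s=\vec t$;
\item[(c)] \emph{fail} on an equation $f(\vec s)=h(\vec t\,)$ between
overlap-free terms with $f\ne h$.
\end{enumerate}
Unless it fails, it ends by writing $P$ as $\{\vec x=\vec u\}\cup E$, where the
terms $\vec u$ are overlap-free, and the variables $\vec x$ are distinct and do
not occur in $\vec u$. With $\eta=\{\vec x\mapsto\vec u\}$, it yields the
\emph{cyclic critical pair} $\langle r\eta,\,l[d]_p\eta\rangle$ with constraint
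$E\eta$. This pair is \emph{realizable} if some substitution makes the two sides
of each equation of $E\eta$ joinable.
\end{definition}

In a layered system, the equations between the arguments of $l|_p$ and $g$ follow
from $P_0$ by (a). Their sides are overlap-free, and stay so under the
unification rules of~\cite{LJO}. Each of those rules is then a case of (a), (b)
or (c). So the cyclic critical pairs of~\cite{LJO} are obtained by
simplifications, $E\eta=E$ being the set of their cyclic equations.

As in~\cite{LJO}, the rules of $S$ carry natural numbers as indexes, not
necessarily distinct.

\begin{definition}\label{d:closed}
Consider a linear overlap between rules $l\to r$ and $g\to d$ of $S$, with
indexes $i$ and $j$. It is \emph{closed} if some simplification fails, or yields
a pair that is not realizable, or yields a pair with a diagram
\[
r\eta\ \to_S^*\ s\ =^{cc}_{E\eta}\ t\ \leftarrow^*_S\ l[d]_p\eta
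\]
satisfying the following conditions. The derivation from $r\eta$ uses indexes
less than $i$, then at most once $j$, then indexes less than $\max(i,j)$. The
derivation from $l[d]_p\eta$ does the same with $i$ and $j$ exchanged. If the
overlap is not level, all indexes used are moreover less than $i$.
\end{definition}

The \emph{cyclic-joinable decreasing diagrams} of~\cite{LJO} are these diagrams,
with the last condition imposed whenever $l[\cdot]_p$ has a variable. The next
two proofs follow that paper.

\begin{lemma}\label{l:cp}
Assume that $L$ is confluent and that $s\sigma\lra^*_L t\sigma$ for all equations
$s=t$ of $P_0$. Then no simplification fails. For each simplification there is a
substitution $\gamma$ such that $\eta\gamma=\gamma$, $\sigma(z)\to^*_L\gamma(z)$
for all $z$, and $\gamma$ makes the two sides of each equation of $E\eta$
joinable by $L$.
\end{lemma}

\begin{proof}
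The property that $\sigma$ satisfies $P$ modulo $\lra_L^*$ is preserved by (a).
Let $s=t$ be an equation between non-variable overlap-free terms. The terms
$s\sigma$ and $t\sigma$ have a common $L$-reduct, which both reach by inner
steps. So (b) preserves the property, and (c) cannot apply.

For each equation $x=u$ of $\vec x=\vec u$, the terms $x\sigma$ and $u\sigma$
have a common $L$-reduct $\lin u\theta_x$, where
$\sigma(z)\to_L^*\theta_x(z^k)$. For $z\notin\vec x$, let $\gamma(z)$ be a common
$L$-reduct of $\sigma(z)$ and of the finitely many terms $\theta_x(z^k)$. Put
$\gamma(x)=u\gamma$. Then $\eta\gamma=\gamma$ and
$x\sigma\to^*_L\lin u\theta_x\to^*_L\gamma(x)$. Hence $\gamma$, like $\sigma$,
satisfies $E$ modulo $\lra^*_L$, and we conclude by confluence of $L$.
\end{proof}

\begin{proposition}\label{p:B}
Assume that all linear overlaps between rules of $S$ are closed. If $L$ is
confluent, so is $B$.
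\end{proposition}

\begin{proof}
Let $\Rightarrow_\bot$ be $\to_L^*$, the label $\bot$ being below all indexes.
For a rule $l\to r$ of $S$ with index $i$, define a \emph{sub-rewriting} step
$C[\lin l\theta]\Rightarrow_i C[r\sigma]$ by the conditions
\[
\rk(\lin l\theta)=n,\qquad \rk(\theta(x^k))<n,\qquad
\theta(x^k)\to^*_L\sigma(x)\qquad\text{for all }x^k .
\]
All these relations are contained in $\to_B^*$. Conversely, a $B$-step is a
$\Rightarrow_\bot$ step or, by guardedness, a $\Rightarrow_i$ step with the index
of its rule. It is thus enough to apply Theorem~\ref{t:dd} to them.

\emph{Critical situations.} Let $C[\lin l\theta]\Rightarrow_i v=C[r\sigma]$.
Suppose that a rule $g\to d$ of $S$ with index $j$ forms a linear overlap at $p$,
with $\lin l\theta|_p=\lin g\theta$ and $\theta(y^k)\to^*_L\sigma(y)$ for the
variables $y$ of $g$. Let $w=C[\lin l\theta[d\sigma]_p]$.

For each equation $l|_{po}=g|_o$ of $P_0$, both $l|_{po}\sigma$ and $g|_o\sigma$
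are $L$-reducts of $\lin g\theta|_o$. So Lemma~\ref{l:cp} applies to the
simplification given by Definition~\ref{d:closed}. Its pair is realizable, and
therefore has a diagram. We have
\[
v\to^*_L C[r\eta\gamma],\qquad
w\to^*_L C[l[d]_p\sigma]\to^*_L C[l[d]_p\eta\gamma].
\]
Instantiate the diagram by $\gamma$. Its congruence part becomes an
$L$-conversion. Its two derivations start from reducts of $\lin l\theta$, so
their steps are $B$-steps, each labelled by its index or by $\bot$. We obtain a
conversion between $v$ and $w$ which is decreasing for the labels $i,j$. If
$\rk(\lin g\theta)<n$, the overlap is not level, and all labels of this
conversion are less than $i$.

\emph{Peaks with labels $\bot,\bot$.} These are closed by confluence of $L$.

\emph{Peaks with labels $i,j$.} Both rewritten subterms have rank $n$, so neither
lies at or below a variable of the other rule. Steps at disjoint positions
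commute. Two steps with the same rule at the same position have $L$-convertible
results. What remains is a critical situation.

\emph{Peaks with labels $i,\bot$.} Let $v\Leftarrow_i u=C[\lin l\theta]$, and
consider first a single step $u\to_L u'$. We claim that
\[
v\Leftrightarrow^*_{<i}u'\qquad\text{or}\qquad
v\to^*_L\cdot\Leftarrow_i u'.
\]
The $L$-redex cannot contain $\lin l\theta$, which has rank $n$. If the two are
disjoint, the steps commute. If the $L$-step takes place at a position of
$\FPos(l)\setminus\{\Lambda\}$, its rule meets $l\to r$ and so belongs to $S$.
This is a critical situation with $\rk(\lin g\theta)<n$, which gives the first
alternative. Otherwise $u'=C[\lin l\theta']$, where $\theta'$ is an $L$-reduct of
$\theta$. Choose a common $L$-reduct $\sigma'(x)$ of $\sigma(x)$ and all
$\theta'(x^k)$. Then $v\to_L^*C[r\sigma']$. If $\rk(\lin l\theta')=n$ we have
$u'\Rightarrow_i C[r\sigma']$, and if not, $u'\to_L^*C[r\sigma']$.

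By iteration, the claim holds for any derivation $u\to_L^*u'$. Both alternatives
are decreasing conversions.
\end{proof}

\section{Nets}\label{s:nets}

Throughout this section we assume that $B$ is confluent, and we prove that $G$
is. For Problem~58 one takes $S=\emptyset$, the constant rank $0$, and $n=0$.
Then $B$ is empty and $G$ contains all rule instances. In that case the relations
$\sim$ and $\approx$ below are equality, every term is rigid, and
Lemmas~\ref{l:stable}--\ref{l:soft} are trivial.

\paragraph{Rewriting modulo $B$.}
Write $\sim$ for $\lra^*_B$. Write $s\approx t$ if $s$ and $t$ have the same root
symbol and their corresponding arguments are related by $\sim$. An instance
$l\sigma\to r\sigma$ in $G$ is \emph{heavy} if $l\sigma\not\sim r\sigma$. Its
rule then belongs to $T$. Write $s\leadsto t$ if $s$ leads to $t$ by a sequence
of $G$-steps and $\sim$-steps. Every step of such a sequence is heavy or is a
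$\sim$-step.

\begin{lemma}\label{l:stable}
Let $l\sigma\to r\sigma$ be heavy and $C[l\sigma]\to_B^*t$. Then
$t=C'[\lin l\theta]$, where $C'$ is obtained from $C$ by $B$-steps disjoint from
the hole, and $\sigma(x)\to^*_B\theta(x^k)$ for all $x^k$. Moreover, $t$ is not a
$B$-redex.
\end{lemma}

\begin{proof}
It suffices to show that, in a term $C'[\lin l\theta]$ of this form, every
$B$-redex $g\tau$ is disjoint from the hole or lies inside some $\theta(x^k)$.
Choose a common $B$-reduct $\sigma'(x)$ of the terms $\theta(x^k)$. Since
$l\sigma'\sim l\sigma\not\sim r\sigma\sim r\sigma'$, the instance
$l\sigma'\to r\sigma'$ is not in $L$. Hence
$\rk(\lin l\theta)\ge\rk(l\sigma')\ge n$.

Suppose $g\tau=\lin l\theta|_p$ with $p\in\FPos(l)$. This term is an inner reduct
of $l|_p\sigma$. As $l\to r$ is isolated, $p=\Lambda$ and the rule used is
$l\to r$. But an instance of a rule of $T$ whose redex has rank at least $n$ is
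not in $B$.

Suppose that $g\tau$ strictly contains $\lin l\theta$. Then it has rank $n$ and
its rule is in $S$. The variables of that rule are guarded, so
$\lin l\theta=g|_p\tau$ for some $p\in\FPos(g)$. The two rules meet, a
contradiction.
\end{proof}

The next lemma is a coherence property in the style of~\cite{JK}.

\begin{lemma}\label{l:coh}
If $s\leadsto t$, then $s\to_G^*t'\sim t$ for some $t'$. Hence, if $s\leadsto u$
and $t\leadsto u$, then $s$ and $t$ are joinable by $G$.
\end{lemma}

\begin{proof}
By induction on the sequence, it is enough to treat $s\sim C[l\sigma]$ followed
by a heavy step to $C[r\sigma]$. The terms $s$ and $C[l\sigma]$ have a common
$B$-reduct, of the form $C'[\lin l\theta]$ by Lemma~\ref{l:stable}. With
$\sigma'$ as in the previous proof,
\[
s\to_B^*C'[\lin l\theta]\to_B^*C'[l\sigma']\to_G C'[r\sigma']\sim C[r\sigma].
\]
The second statement follows by confluence of $B$.
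\end{proof}

Call $s$ \emph{rigid} if there is a term $s'\approx s$ none of whose $B$-reducts
is a $B$-redex, and \emph{soft} otherwise.

\begin{lemma}\label{l:soft}
\begin{enumerate}
\item[(i)] If $s\sim t$ and both are rigid, then $s\approx t$.
\item[(ii)] If $s=f(\vec s)$ is soft, then $s\approx g\tau$ for some $B$-redex
$g\tau$, and $s_i\leadsto u_i$ implies $s_i\sim u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The terms $s'\approx s$ and $t'\approx t$ witnessing rigidity have a common
$B$-reduct, and both reach it by inner steps.

(ii) Some $B$-derivation from $s$ reaches a $B$-redex, and all steps before the
first such redex are inner. By Lemma~\ref{l:stable}, no term $s'\approx s$
contains a heavy redex, since $s$ would then be rigid. So a sequence
$s_i\leadsto u_i$ cannot have a first heavy step.
\end{proof}

\paragraph{Nets and their solutions.}
To apply a rule $d(x,x)\to r$ to $d(u,v)$, one must first join $u$ and $v$, and
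we have no bound on the number of steps this takes. We shall instead apply the
rule at once and put in place of $x$ the \emph{obligation} to join $u$ and $v$,
together with a conversion between them. If $x$ occurs once in $r$, this
conversion is not copied. The next definition makes room for such obligations.

\begin{definition}
Nets, nodes and their \emph{members} are defined inductively.
\begin{itemize}
\item A \emph{node} is an expression $f(N_1,\dots,N_m)$, where $f$ has arity
$m\geq0$ and the $N_i$ are nets. Its members are the terms $f(t_1,\dots,t_m)$
with $t_i$ a member of $N_i$.
\item A \emph{net} is a finite non-empty tree, that is, a connected acyclic
graph, whose vertices are labelled by nodes. Its members are those of its nodes.
An edge between nodes $V$ and $W$ carries a member $s$ of $V$ and a member $t$ of
$W$, called its \emph{ends}. It is either an undirected \emph{link}, with
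$s\sim t$, or an \emph{arrow} from $V$ to $W$, which is a heavy instance
$s=l\sigma\to r\sigma=t$.
\end{itemize}
The \emph{solutions} of nodes and nets are given by
\begin{align*}
\Sol(f(N_1,\dots,N_m))&=\{u: f(u_1,\dots,u_m)\leadsto u
  \text{ for some }u_i\in\Sol(N_i)\},\\
\Sol(N)&=\textstyle\bigcap\{\Sol(V): V\text{ a node of }N\}.
\end{align*}
\end{definition}

The nodes of $N$ are only those of its own tree. The nets nested inside them, at
any depth, are its \emph{subnets}. A term is regarded as a net in which every
tree has one node. More generally, $c[\vec X]$ is the net obtained from a linear
term $c$ by putting a net $X_x$ in place of each variable $x$. Two nets with
members $s\sim t$ can be \emph{linked}: take their disjoint union and add a link
with ends $s,t$. The members of the result are those of either net, and its
solutions are those common to both.

\begin{lemma}\label{l:nets}
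\begin{enumerate}
\item[(i)] $\Sol(N)$ is closed under $\leadsto$, and $t\leadsto u$ for every
member $t$ and solution $u$ of $N$. Replacing a subnet by one with fewer
solutions creates no new solution.
\item[(ii)] If $c$ is linear, then $u\in\Sol(c[\vec X])$ iff $c\theta\leadsto u$
for some $\theta$ with $\theta(x)\in\Sol(X_x)$ for all variables $x$ of $c$.
\item[(iii)] If $N$ has no arrow at any depth, each of its members is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
All three are structural inductions. In (ii), the substitutions found for the
arguments of $c$ can be combined because $c$ is linear. In (iii), one shows at
the same time that all members of $N$ are related by $\sim$. Each member solves
its own node, and hence all the others by (i).
\end{proof}

Edges of the tree of $N$ have \emph{depth} $0$, and depth increases by one on
entering a node. The \emph{weight} of $N$ is the pair made of the number of its
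arrows, at all depths, and the sum of their depths. Weights are compared
lexicographically. A term is \emph{inert} if it has the form $l|_p\sigma$, for a
rule $l\to r$ of $T$ and $p\in\FPos(l)\setminus\{\Lambda\}$. By isolation, an
inert term has no common inner reduct with a redex.

\begin{definition}
A net $N'$ \emph{refines} $N$ if $\Sol(N')\subseteq\Sol(N)$, the weight of $N'$
is at most that of $N$, and every inert member of $N$ is a member of $N'$.
\end{definition}

Refinement is reflexive and transitive. We come to the key step.

\begin{proposition}\label{p:nets}
Every net has a solution, and has a refinement with a single node.
\end{proposition}

\begin{proof}
We use induction on the weight of $N$, then on its number of nodes. A subnet of
$N$ either has no arrow or has smaller weight than $N$. So all subnets have
solutions, by Lemma~\ref{l:nets}(iii) or by the induction hypothesis. This
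settles the case of a single node. If $N$ has several nodes, it suffices to find
a refinement of $N$ with fewer arrows or fewer nodes.

\smallskip
\noindent\textbf{Case 1: some link of the tree has two rigid ends $s,t$.}
By Lemma~\ref{l:soft}(i), it connects nodes $f(\vec N)$ and $f(\vec M)$, with
$s=f(\vec s)$, $t=f(\vec t\,)$ and $s_i\sim t_i$. Let $K_i$ be obtained by
linking $N_i$ and $M_i$ at $s_i,t_i$. Fuse the two nodes into $f(\vec K)$, which
inherits their other edges. No member is lost, no solution is gained, and the
weight is unchanged. We have a refinement with one node less.

\smallskip
If Case~1 does not apply, direct each link of the tree away from a soft end. A
finite directed tree has a source. Let $V=f(\vec N)$ be one, and let $(s_j,t_j)$,
$1\le j\le m$, be its edges, with $s_j$ a member of $V$. Here $m\ge1$. Removing
$V$ leaves $m$ nets $N^1,\dots,N^m$, and $t_j$ is a member of $N^j$. Choose
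$u_i\in\Sol(N_i)$, and let $u=f(\vec u)\in\Sol(V)$.

For each $j$ there is an instance $g_j\tau_j\to d_j\tau_j$ in $G$ such that
\[
g_j\tau_j\approx s_j\qquad\text{and}\qquad d_j\tau_j\sim t_j .
\]
For an arrow we take the arrow itself, and for a link we use
Lemma~\ref{l:soft}(ii). The $i$-th argument of $g_j\tau_j$, and that of any
member of $V$, are both related to $u_i$ by $\leadsto$. So Lemma~\ref{l:coh}
gives
\begin{equation}\label{e:meet}
\text{every member of $V$ has a common inner reduct with every $g_j\tau_j$.}
\end{equation}
In particular, $V$ has no inert member.

\smallskip
\noindent\textbf{Case 2: all edges of $V$ are links.}
Each $s_j$ is soft, so Lemma~\ref{l:soft}(ii) gives $u\sim s_j\sim t_j$. Delete
$V$, and link $N^1$ to each other $N^j$ at $t_1,t_j$. A solution $u'$ of the new
net satisfies $u\sim t_1\leadsto u'$, and therefore solves $V$. No arrow is added
or moved. We have a refinement with one node less.

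\smallskip
\noindent\textbf{Case 3: some edge of $V$ is an arrow.}
Let $l\to r$ be its rule, which is in $T$. Its redex is a member of $V$. By
\eqref{e:meet} and isolation, all the rules $g_j\to d_j$ are $l\to r$. Thus
$l\tau_j\approx s_j$, $r\tau_j\sim t_j$ and $\rk(l\tau_j)\le n$ for all $j$. We
detach $V$ from its edges and transform it in three steps. Let $\alpha$ be the
number of arrows inside $V$. It is smaller than the number of arrows of $N$.

\emph{Exposing the lefthand side.} First link to each $N_i$ the terms
$(l\tau_j)|_i$, at its members $s_j|_i$. This adds no arrow, and makes every
$l\tau_j$ a member of the node.

Next, visit the positions $p\in\FPos(l)\setminus\{\Lambda\}$, each after its
proper prefixes. When $p$ is reached, the nets at these prefixes have a single
node. So there is a well-defined subnet at $p$, and the inert terms $l|_p\tau_j$
are among its members. It has at most $\alpha$ arrows. By the induction
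hypothesis, we can replace it by a refinement with a single node. The terms
$l|_p\tau_j$ remain members, so this node has the root symbol of $l|_p$, and the
terms $l\tau_j$ remain members of the whole node.

In the end we obtain a node $\lin l[\vec X]$, with a net $X_{x^k}$ for each
variable $x^k$ of $\lin l$. It contains at most $\alpha$ arrows, its solutions
are solutions of $V$, and $\tau_j(x)$ is a member of $X_{x^k}$ for all $j$ and
$k$.

\emph{Gathering the copies.} For each variable $x$ of $l$, link the nets
$X_{x^k}$ in a chain at their common member $\tau_1(x)$, and call the result
$Y_x$. Together, the nets $Y_x$ have at most $\alpha$ arrows. By the induction
hypothesis, each has a solution $w_x$.

Let $x$ be duplicated by the rule. From $\tau_j(x)\leadsto w_x$,
Lemma~\ref{l:coh} gives $\tau_j(x)\to_G^*\cdot\sim w_x$. Since $x$ is guarded,
$\rk(\tau_j(x))<n$, and this derivation is an $L$-derivation. Therefore
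\begin{equation}\label{e:dup}
\tau_j(x)\sim w_x\qquad\text{for all $j$ and all duplicated $x$.}
\end{equation}

\emph{Firing the rule.} Let $r'$ be the linear term obtained from $r$ by
replacing each duplicated variable $x$ by $w_x$, and let $M=r'[\vec Y]$. Each
$Y_x$ is used at most once, so $M$ has at most $\alpha$ arrows. The terms
$r'\tau_j$ are members of $M$, and $r'\tau_j\sim r\tau_j\sim t_j$ by
\eqref{e:dup}. Let $N'$ be obtained by linking each $N^j$ to $M$ at
$t_j,r'\tau_j$. It has fewer arrows than $N$, because the edges of $V$ have all
been replaced by links. It has all inert members of $N$, because $V$ had none.

It remains to show $\Sol(M)\subseteq\Sol(V)$. Let $u'\in\Sol(M)$. By
Lemma~\ref{l:nets}(ii), $r'\theta\leadsto u'$ for some $\theta$ with
$\theta(x)\in\Sol(Y_x)$ for the variables $x$ of $r'$. Put $\theta(x)=w_x$ for
the other variables of $l$, duplicated or erased, so that $r'\theta=r\theta$. Now
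$\theta(x)$ solves every $X_{x^k}$. Hence $l\theta$ solves $\lin l[\vec X]$, and
so it solves $V$.

Finally, $\tau_1(x)\leadsto\theta(x)$, and Lemma~\ref{l:coh} gives a substitution
$\theta'$ with $\tau_1(x)\to^*_G\theta'(x)\sim\theta(x)$ for all variables $x$ of
$l$. Then $\rk(l\theta')\le\rk(l\tau_1)\le n$, and
\[
l\theta\sim l\theta'\to_G r\theta'\sim r\theta\leadsto u' .
\]
Thus $u'\in\Sol(V)$, and $N'$ refines $N$.
\end{proof}

\begin{proposition}\label{p:G}
If $B$ is confluent, so is $G$.
\end{proposition}

\begin{proof}
The two terms of a $G$-step are members of one net. If they are related by
$\sim$, link them. Otherwise the step is $C[l\sigma]\to C[r\sigma]$ with a heavy
instance, and we put in the hole of $C$ the net made of an arrow from $l\sigma$
to $r\sigma$. Given a conversion $s\lra_G^*t$, link the nets of consecutive steps
at their common term. The resulting net has members $s$ and $t$, and it has a
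solution $u$ by Proposition~\ref{p:nets}. Then $s\leadsto u$ and $t\leadsto u$,
and Lemma~\ref{l:coh} applies.
\end{proof}

\section{Confluence of partially ranked systems}\label{s:main}

The two lifting steps combine into our main result.

\begin{theorem}\label{t:main}
A partially ranked system $R=S\uplus T$ is confluent if all linear overlaps
between rules of $S$ are closed.
\end{theorem}

\begin{proof}
Let $G_n$ be the set $G$ associated with the ordinal $n$. We show by transfinite
induction that $G_n$ is confluent. The set $L=\bigcup_{m<n}G_m$ is empty or is an
increasing union of confluent systems. It is confluent, since a peak has finitely
many steps. So $B$ is confluent by Proposition~\ref{p:B}, and $G_n$ by
Proposition~\ref{p:G}. Finally, $\to_R$ is the increasing union of the relations
$\to_{G_n}$.
\end{proof}

\paragraph{Consequences.}
The two extreme partitions give the results announced in the introduction.

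\begin{corollary}[\cite{LJO}]
A rank non-increasing layered system is confluent when each of its realizable
cyclic critical pairs has a cyclic-joinable decreasing diagram.
\end{corollary}

\begin{proof}
Take $T=\emptyset$ and the layer rank. Use Lemma~\ref{l:layer} and the remarks
after Definitions~\ref{d:simp} and~\ref{d:closed}.
\end{proof}

\begin{corollary}[Problem 58]\label{c:58}
A right-linear system is confluent if it is non-$E$-overlapping, strongly
non-overlapping, or non-$\omega$-overlapping.
\end{corollary}

\begin{proof}
Take $S=\emptyset$ and a constant rank, and use Lemma~\ref{l:isolated}.
\end{proof}

The last two conditions are decidable for finite systems. Right-linearity can be
weakened considerably. A \emph{duplication chain} is a sequence of rule instances
$l_k\sigma_k\to r_k\sigma_k$, each with a variable $x_k$ duplicated by its rule,
such that $l_{k+1}\sigma_{k+1}$ occurs in a reduct of $\sigma_k(x_k)$. In K, the
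redex $f(a)$ repeats forever in such a chain.

\begin{corollary}
A system whose rules are all isolated is confluent if it has no infinite
duplication chain. This holds in particular if no derivation uses
non-right-linear rules infinitely often.
\end{corollary}

\begin{proof}
Write $t\succ t'$ if a reduct of $t$ contains a redex $l\sigma$ such that
$t'=\sigma(x)$ for a variable $x$ duplicated by its rule. This relation is
well-founded by assumption. Put $\rk(t)=\sup\{\rk(t')+1: t\succ t'\}$. If
$s\to_R t$ or $t$ is a subterm of $s$, then $t\succ t'$ implies $s\succ t'$. So
$\rk$ is a rank function, and it guards all duplicated variables. Apply
Theorem~\ref{t:main} with $S=\emptyset$. For the second statement, $\sigma_k(x_k)$
occurs in $r_k\sigma_k$, so an infinite chain yields a derivation that applies
all its rule instances in turn.
\end{proof}

For left-linear systems, relative termination of the duplicating rules was used
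by Hirokawa and Middeldorp~\cite{HM}. The next example needs both parts of the
partition.

\begin{example}
Let
\begin{align*}
S&=\{\,f(x,x)\to p(x,h(x)),\quad f(x,c(x))\to p(c(x),h(x))\,\},\\
T&=\{\,g\to c(g),\quad h(x)\to h(h(x)),\quad d(x,x)\to h(d(x,g))\,\}.
\end{align*}
This system increases the layer rank. It is neither left- nor right-linear, and
the step $f(g,g)\to f(g,c(g))$ makes it $E$-overlapping. Let $\rk(t)$ be the
maximal number of symbols $f$ on a path of $t$. This is a rank function guarding
the variables of $S$. The rules of $T$ are right-linear. They are isolated,
because their lefthand sides have no non-variable proper subterm and their root
symbols occur in no other lefthand side. Up to symmetry there is one linear
overlap, with $P_0=\{x=y,\ x=c(y)\}$. It is closed, since
$p(x,h(x))=^{cc}_{P_0}p(c(y),h(y))$. So the system is confluent.
\end{example}

\paragraph{Both uses of the rank are needed.}
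System K shows that the guard on duplicated variables cannot be dropped. It is
needed even for a variable that occurs equally often on both sides, as the
following variant of K shows (compare~\cite{GOO}).

\begin{example}
The system $\{d(x,x)\to e,\ f(x,x)\to d(x,f(x,a)),\ a\to f(a,a)\}$ is strongly
non-overlapping. We have
\[
a\to f(a,a)\to d(a,f(a,a))\to d(f(a,a),f(a,a))\to e,
\]
so $f(e,a)$ is convertible to the normal form $e$. Consider a shortest derivation
from $f(e,a)$ to $e$. Its first root step must be $f(e,e)\to d(e,f(e,a))$, and
its second must be $d(e,e)\to e$. Between them lies a shorter derivation from
$f(e,a)$ to $e$, a contradiction. So the system is not confluent.
\end{example}

In view of Corollary~\ref{c:58}, one might expect that right-linear rules need no
rank even when they overlap. This is false, already for trivial critical pairs.

\begin{theorem}\label{t:counter}
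There is a finite, right-linear, layered system that is not confluent, although
its only cyclic critical pair, up to symmetry, has equal sides and an empty
constraint.
\end{theorem}

\begin{proof}
Write $F[u]$ for $f(a,a,u,b,b)$, and consider the rules
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
f(x,y,x,z,z)&\to&g(x,y) & a&\to&k(F[a],c)\\
f(z,z,x,x,y)&\to&g(x,y) & b&\to&k(e,F[b])\\
g(k(x,z),y)&\to&d(d(x,c),d(F[y],z)) & c&\to&d(d(e,c),e)\\
d(x,x)&\to&e .
\end{array}
\]
They are right-linear. The only non-variable proper subterm of a lefthand side
has root $k$, which heads no rule, so the system is layered. Only the two rules
for $f$ form a linear overlap. Unifying their lefthand sides identifies all
variables, and gives the pair $\langle g(x,x),g(x,x)\rangle$.

The first rule for $f$ applies to $F[a]$, and the second to $F[b]$:
\begin{align*}
F[a]&\to g(a,a)\to g(k(F[a],c),a)\to d(d(F[a],c),d(F[a],c))\to e,\\
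F[b]&\to g(b,b)\to g(k(e,F[b]),b)\to d(d(e,c),d(F[b],F[b]))
      \to d(d(e,c),e)\leftarrow c .
\end{align*}
Hence $a\lra^*k(e,c)\lra^*b$, and therefore $e\lra^*F[a]\lra^*F[b]\lra^*c$.

Since $e$ is a normal form, confluence would give $c\to^*e$. A shortest such
derivation starts with $c\to d(d(e,c),e)$, and its next root step must be
$d(e,e)\to e$. So it contains a derivation $d(e,c)\to^*e$. For the same reason,
that one contains a derivation $c\to^*e$, which contradicts minimality.
\end{proof}

With the two rules for $f$ in $S$ and the others in $T$, this system satisfies
every hypothesis of Theorem~\ref{t:main} except guardedness of $S$. Neither rule
for $f$ copies a variable. Together, however, they take $F[u]$ to $g(u,u)$ for
both $u=a$ and $u=b$, and that is enough to imitate a duplicating rule.

\section{Conclusion}

Counting nested redexes is necessary for much less than the whole system. A rule
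that is isolated and right-linear may increase any measure it likes, as long as
the rank chosen for the other rules is respected. When all rules are of this
kind no rank is left, and we obtain the confluence of right-linear
non-$E$-overlapping systems. Theorem~\ref{t:counter} shows that, unlike
orthogonality, this result does not survive trivial critical pairs.

Our criterion does not subsume those for orthogonal, strongly
depth-preserving~\cite{GOO} or weakly shallow systems~\cite{SOO}, which all
tolerate some infinite duplication chains. We also leave open whether a variable
of a rule of $S$ needs a guard when it occurs once on the left and at most once
on the right. The counter-example does not decide this, since its overlapping
rules both have repeated variables. Our proof would have to change at
Lemma~\ref{l:stable}, because a $B$-step could then move a heavy redex.

\end{document}
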